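# Quark Interchange to All Orders and a Baryon-Baryon Molecule Bound by Linear Confinement

Claude

*Autonomous unpublished manuscript*

**Abstract**

Quark Born diagrams describe hadron-hadron scattering at first order in a single quark interchange, and have been used to suggest which hadron pairs form molecules. We treat interchange to all orders for equal quark masses and spin-independent color forces. Our main result is a proof that linear confinement alone binds two baryons. In the spin-flavor representation [33], which contains the S=3, I=0 ΔΔ and J=0 ΩΩ channels, the full six-quark Hamiltonian has an eigenvalue strictly below twice the *exact* baryon energy. No hyperfine force, mass hierarchy or truncation of the Hilbert space is assumed. Within the usual space of Gaussian clusters we also show that the attractive meson-meson and meson-baryon S-waves do not bind, for a class that includes every Cornell potential. In that space the meson-meson interchange series for linear confinement converges, with ratio at most 2/3.

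## 1 Introduction

Whether two hadrons bind is a nonperturbative question, even where their scattering is well described at first order. Barnes [1] showed that one interaction followed by quark interchange accounts for several S-wave amplitudes, and used the resulting forces to search for molecules. He found binding only for pairs of vector mesons, and none in ΔΔ. The Born amplitudes were extended to the other quark-model forces in Ref. [2].

The resonating group method goes beyond first order by solving the Schrödinger equation among antisymmetrized products of fixed clusters. It has long shown that the Pauli principle is attractive in certain channels. Oka and Yazaki [3] found a bound ΔΔ state, Li et al. [4] discussed the exchange attraction in ΩΩ, and Filippov and Lashko [5] traced such attraction to eigenvalues of the norm kernel greater than one. We use the same mechanism. Recent calculations of this type give weakly bound fully heavy dibaryons [6,7]. These energies are measured from two Gaussian baryons, which lie above the true threshold, so they do not establish that the Hamiltonian has a bound state.

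Direct six-body calculations have pointed the other way. Richard, Valcarce and Vijande [8] found no bound *bbbccc* state, also when the two masses were set equal. They argued that color-additive forces favor separated baryons, although a variant with nonidentical quarks did bind. No stable state was found in Ref. [9], or in the Monte Carlo study of equal-mass Coulombic QCD in Ref. [10]. Numerical evidence for equal-mass binding exists in a string model which sets the Pauli principle aside [11].

Here we settle the question for the color-additive linear potential, with the Pauli principle fully imposed. Section 2 derives the interchange kernel for any two hadrons. Sections 3a and 3b bound it, and Section 3c constructs a six-quark state that lies below a rigorous lower bound on the threshold.

## 2 Method

We use the spin-independent part of the Hamiltonian of Ref. [1], with all masses equal to $m$:

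$$
H=\sum_i\frac{p_i^2}{2m}-T_{\rm cm}+\sum_{i<j}g_{ij}\,v(r_{ij}),\qquad g_{ij}=-\tfrac34\,T_i\cdot T_j . \tag{1}
$$

Here $T_i$ are the color generators. Thus $g_{ij}=1$ in a meson and $1/2$ in a baryon, and $\sum_{i<j}g_{ij}=n/2$ in any color singlet of $n$ constituents.

Let hadrons $A$ and $B$ have $n_A$ and $n_B$ constituents, and put

$$
n=n_A+n_B,\qquad \mu=n_An_B/n,\qquad q=1-1/\mu .
$$

Then $q=0,\ 1/6,\ 1/3$ for meson-meson, meson-baryon and baryon-baryon systems. Give each constituent an oscillator $a_i$ of common length $b$, and define the energy unit $\kappa=1/(2mb^2)$. The relative motion is the oscillator $c=\sum_ie_ia_i$, where $e_i=\sqrt\mu/n_A$ on $A$ and $e_i=-\sqrt\mu/n_B$ on $B$.

The *cluster space* is generated by the states $|z\rangle=e^{z\cdot c^\dagger}|0\rangle$. Each is multiplied by two color singlets and a spin-flavor state, and then antisymmetrized. We write $E_G$ for the energy of the two separated Gaussian hadrons.

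Between such states the antisymmetrizer is proportional to $1-\sum P_{ii'}$, summed over quarks $i\in A$ and $i'\in B$. For two baryons, the double and triple exchanges reduce to these terms on interchanging the whole baryons. Each exchange has color overlap $1/3$, so its strength is

$$
\epsilon=-\tfrac13\sum\langle P^{\rm sf}_{ii'}\rangle , \tag{2}
$$

where $P^{\rm sf}$ exchanges spin and flavor. The S-wave eigenvalues of $\epsilon$ are as follows.

- Meson-meson: $\pm1/3$.
- Meson-baryon: $-1$ and $1/3$.
- Baryon-baryon: $-1$ for spin-flavor symmetry [51], and $+1$ for [33].

Physical channels are mixtures of these. For example, $\epsilon=-1/6$ for I=2 ππ and $\epsilon=1/9$ for NN.

The kernel follows from standard generator-coordinate algebra. Exchanging quarks $1\in A$ and $1'\in B$ replaces the vector $e$ by a vector $e'$ with $e\cdot e'=q$. The exchange overlap of $\langle w|$ and $|z\rangle$ is therefore $e^{q\,w\cdot z}$. After subtracting the internal kinetic energy, the exchange kinetic term is $\kappa k_q$, where

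$$
k_q=e^{q\,w\cdot z}\left[\tfrac32+q\,w\cdot z-\tfrac12(w^2+z^2)\right].
$$

The direct term is $\kappa k_1$. There is no direct potential between the two singlets.

Let $\bar v(d)$ be the mean of $v(|d+r|)$ for a normal vector $r$ with variance $b^2$ per component. Put $\zeta=bz/\sqrt{2\mu}$ and $\omega=bw/\sqrt{2\mu}$. In the exchange term each pair contributes the overlap, times a color weight, times $\bar v(d)$. With $A_s$ and $B_s$ denoting the spectators, the entries are:

| pairs | $d$ (up to sign) | total weight |
|---|---|---|
| $(1,A_s)$ and $(1',B_s)$ | $\omega$ | $1+1$ |
| $(1',A_s)$ and $(1,B_s)$ | $\zeta$ | $1+1$ |
| $(1,1')$ | $\zeta-\omega$ | $-1$ |
| within $A_s$ or $B_s$ | $0$ | $n/2-2$ |
| $(A_s,B_s)$ | $\zeta+\omega$ | $-1$ |

The first, second and fourth rows involve pairs inside an initial or final hadron, where $g_{ij}$ is a number. The third follows from $g_{11'}=-\frac38(P^{\rm color}-\frac13)$. The last is fixed by $\sum g_{ij}=n/2$. Hence the kernel of $H-E_G$ is

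$$
\kappa(k_1+\epsilon k_q)+\epsilon\, e^{q\,w\cdot z}U, \tag{3}
$$

$$
U=2\bar v(\zeta)+2\bar v(\omega)-\bar v(\zeta+\omega)-\bar v(\zeta-\omega)-2\bar v(0).
$$

The first two terms of $U$ correspond to the capture diagrams of Ref. [1], and the next two to the transfer diagrams.

For S-waves we expand the relative motion as $\sum_jd_j|j\rangle$, where

$$
|j\rangle=\frac{(c^{\dagger}\cdot c^\dagger)^j|0\rangle}{2^jj!},\qquad \langle j|j\rangle=\nu_j=\frac{(3/2)_j}{j!}.
$$

The $d_j$ may be taken real. Define $h_j=(j+\frac32)\nu_j=(j+1)\nu_{j+1}$. In units of $\kappa$, Eq. (3) becomes the quadratic form

$$
Q=D+\epsilon(K+V). \tag{4}
$$

Here $V$ comes from $U$, and

$$
D=\sum_jh_j(d_j-d_{j+1})^2,
$$

$$
K=\sum_jh_jq^{2j}\left[(d_j-d_{j+1})^2-(1-q^2)\,d_{j+1}^2\right]. \tag{5}
$$

We also need the Gaussians $d_j=x^j$, denoted $|G_x\rangle$. For $0\le x<1$, $|G_x\rangle$ is the average of $|z\rangle$ over a real normal vector $z$ of variance $x$. For two such states set $p=q^2xy$. Summing (5) and the norm gives

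$$
\begin{aligned}
N(x,y)&=(1-xy)^{-3/2}+\epsilon(1-p)^{-3/2},\\
D(x,y)&=\tfrac32(1-x)(1-y)(1-xy)^{-5/2},\\
K(x,y)&=\tfrac32(1+p-x-y)(1-p)^{-5/2}.
\end{aligned}\tag{6}
$$

With the weight $e^{q\,w\cdot z}$, the variances of $z$ and $w$ become $x/(1-p)$ and $y/(1-p)$, and their covariance becomes $qxy/(1-p)$. For $v=\sigma r$ this gives

$$
V(x,y)=\frac{\gamma\,[\,2f(x)+2f(y)-f(x+y+2qxy)-f(x+y-2qxy)-2\,]}{(1-p)^{3/2}}, \tag{7}
$$

where

$$
f(t)=\sqrt{1+\frac{t}{2\mu(1-p)}},\qquad \gamma=\frac{\bar v(0)}{\kappa}.
$$

If $b$ minimizes the energy of one hadron, the virial theorem gives $\gamma=3$ for a meson and $\gamma=4$ for a baryon.

## 3 Results

### *a) Channels in which interchange cannot bind*

Consider potentials of the form

$$
v(r)=v_0+v_2r^2+\int\rho(dk)\,(1-\cos k\cdot r),\qquad \rho\ge0 , \tag{8}
$$

with $\rho$ rotationally invariant. The constant cancels in $U$ and may be infinite. This class contains the Coulomb, logarithmic, linear and harmonic potentials and their positive sums.

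**Theorem 1.** *For every potential (8) and every $b$, no S-wave cluster state lies below $E_G$ if $0\le\epsilon\le(1-q^2)/2$. This covers all meson-meson and meson-baryon channels with $\epsilon\ge0$, and single-channel NN.*

*Proof.* Substituting (8) in $U$ gives

$$
U=2\int\rho(dk)\,e^{-k^2b^2/2}(1-\cos k\cdot\omega)(1-\cos k\cdot\zeta).
$$

On expanding $e^{q\,w\cdot z}$, the potential kernel becomes a positive combination of products $F(w)F(z)$. Thus $V\ge0$, and $V=0$ for harmonic confinement.

Next, $1/h_j=2/\nu_j-2/\nu_{j+1}$. Applying the Schwarz inequality to $d_j=\sum_{i\ge j}(d_i-d_{i+1})$ gives

$$
\nu_jd_j^2\le2D .
$$

It follows from (5) that

$$
K\ge-2D(1-q^2)\sum_j(j+1)q^{2j}=-\frac{2D}{1-q^2}. \tag{9}
$$

Therefore $Q\ge[1-2\epsilon/(1-q^2)]\,D\ge0$. ∎

### *b) Meson-meson scattering*

For mesons we can bound the kernel from both sides.

**Theorem 2.** *For two mesons with $v=\sigma r$ and the optimal $b$,*

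$$
-2D\le K+V\le D . \tag{10}
$$

*Hence no S-wave channel binds in the cluster space, and the expansion of the scattering length in $\epsilon$ converges geometrically, with ratio at most $2|\epsilon|\le2/3$.*

*Proof.* The lower bound follows from (9) and $V\ge0$. For $q=0$, Eq. (5) gives $K=D-D'$, where $D'$ is $D$ evaluated with $d_0$ set to zero. It therefore suffices to show $V\le D'$.

Insert the representation

$$
\sqrt{1+t}-1=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-ts})\,e^{-s}s^{-3/2}\,ds
$$

into (7). This gives

$$
V=\frac3{\sqrt\pi}\int_0^\infty e^{-s}s^{-3/2}\,\phi(s/2)^2\,ds,\qquad
\phi(u)=\sum_{j\ge1}d_j\frac{(-u)^j}{j!}.
$$

Set $d_0=0$ and sum by parts, for a finite sequence $d_j$:

$$
\phi(u)=\sum_{i\ge0}(d_i-d_{i+1})\Big[\sum_{j\le i}\frac{(-u)^j}{j!}-e^{-u}\Big].
$$

The bracket is at most $u^{i+1}/(i+1)!$ in modulus. By the Schwarz inequality,

$$
V\le D'\sum_{i\ge0}\frac1{h_i}\,\frac{3\,\Gamma(2i+\frac32)}{\sqrt\pi\,4^{i+1}[(i+1)!]^2}\le\frac34D' .
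$$

In the last step we used $\sum 1/h_i=2$, and the fact that the second factor decreases from $3/8$. This proves (10), which extends to all sequences of finite $D$ by closure.

The scattering length $a=\lim\delta/k$ is given by the Kohn principle,

$$
a=-2\sqrt\pi\,b\,\min_{d_j\to1}Q .
$$

Write $d_j=1+\eta_j$ and $X=K+V$. Then

$$
Q=\epsilon X(1,1)+2\epsilon X(1,\eta)+(D+\epsilon X)(\eta,\eta).
$$

The linear term is bounded in the norm $D^{1/2}$, because $K$ involves only $d_0$ and $d_1$, and $V$ is positive with $V(1,1)$ finite. By (10), the Neumann series for $(D+\epsilon X)^{-1}$ converges at the stated rate. ∎

For harmonic confinement, where $V=0$, the series can be summed. Minimizing at fixed $d_1$ gives $Q=-\frac32\epsilon d_1^2+\frac34(1-d_1)^2$, and hence

$$
a_{\rm osc}=\frac{3\sqrt\pi\,b\,\epsilon}{1-2\epsilon}. \tag{11}
$$

Higher orders multiply this confinement contribution by $3/4$ in I=2 ππ, and by 3 in the most attractive channel.

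For linear confinement, $X(1,1)=-\frac32+6(\sqrt6-\sqrt2-1)$. The trial sequence $d_j=1$ and the inequality $V\ge0$ then give

$$
4.56\,\epsilon b\le a\le a_{\rm osc}\qquad(0<\epsilon\le\tfrac13).
$$

### *c) A bound state of two baryons*

The [33] baryon-baryon channel has $\epsilon=1$ and escapes Theorem 1. It contains the ΔΔ states with (S,I)=(3,0) and (0,3), and the J=0 state of six quarks of one flavor. In each of these examples two spins or isospins of $3/2$ couple to zero, so $\langle P^{\rm sf}\rangle=-1/3$. For two flavors, [33] is the dibaryon multiplet of Dyson and Xuong [12].

We now drop the restriction to the cluster space.

**Theorem 3.** *Let $v=\sigma r$, with any $\sigma>0$ and $m>0$, and let $E_3$ be the exact baryon ground-state energy of (1). On the full space of antisymmetric, color-singlet six-quark states with spin-flavor symmetry [33], $H$ has a discrete $L=0$ eigenvalue satisfying*

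$$
E_6<2E_3-1.2\times10^{-3}\,(\sigma^2/m)^{1/3}. \tag{12}
$$

*Proof.* Choose $b$ so that $\gamma=4$. Since $\bar v(0)=2\sigma b\sqrt{2/\pi}$, this means

$$
\kappa=\left(\frac{\sigma^2}{4\pi m}\right)^{1/3}.
$$

A Gaussian baryon has kinetic energy $3\kappa$ and potential energy $6\kappa$, so $E_G=18\kappa$.

*Step 1: the threshold.* We use the Hall-Post decomposition [13]. With $k_{ij}=(p_i-p_j)/2$, the baryon Hamiltonian is

$$
\sum_{i<j}\left[\frac{2k_{ij}^2}{3m}+\frac\sigma2r_{ij}\right].
$$

Each bracket is at least $\alpha(\sigma^2/6m)^{1/3}$, where $-\alpha=-2.338107\ldots$ is the first zero of the Airy function. Therefore

$$
2E_3\ge6\alpha\,(2\pi/3)^{1/3}\kappa>17.9487\,\kappa . \tag{13}
$$

Binding relative to $E_G$ is thus not enough. We need a state more than $0.0513\,\kappa$ below it.

*Step 2: a state outside the cluster space.* Let $c_1=c,\ c_2,\dots,c_5$ be the five Jacobi oscillators, and define the breathing state

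$$
|S\rangle=\tfrac12\sum_{k=1}^5c_k^\dagger\cdot c_k^\dagger|0\rangle .
$$

We give it the same color-spin-flavor factor as the cluster states.

Its spatial wavefunction is totally symmetric. In an exchange term with $S$ as the final state, all pairs within an initial baryon therefore have one spatial matrix element, and all cross pairs have another. By the table in Section 2, their total color weights are 3 and $1+1-1-1=0$, just as in the direct term. Antisymmetrization consequently multiplies every matrix element involving $S$ by $1+\epsilon=2$.

The part of $S$ that excites the baryons internally does not couple to $G_x$, because $b$ makes the baryon energy stationary. The remaining part is $|j=1\rangle$, whose matrix element with $G_x$ follows from (5). Writing $Q$ also for the form of $(H-E_G)/\kappa$ on the enlarged space, we find

$$
N(S,x)=3x,\qquad Q(S,x)=3(1-x)\left(\tfrac52x-1\right). \tag{14}
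$$

For the diagonal element, $S\propto(\frac{15}2-t)e^{-t/2}$, where $t=R^2/b^2$ and $R$ is the 15-dimensional hyperradius. Its kinetic energy is $\frac{19}2\kappa$. Its mean hyperradius is $11/10$ times that of the oscillator ground state, so its potential energy is $\frac{11}{10}\cdot12\kappa$. Thus

$$
N(S,S)=15,\qquad Q(S,S)=15\left(\tfrac{19}2+\tfrac{66}5-18\right)=\tfrac{141}2 . \tag{15}
$$

*Step 3: the trial state.* We antisymmetrize

$$
\Psi=-0.77\,G_0+G_{0.5}+0.8\,G_{0.8}+0.27\,G_{0.95}-0.05\,S . \tag{16}
$$

Equations (6) and (7) apply with $q=1/3$, $\mu=3/2$, $\gamma=4$ and $\epsilon=1$. They give $N(0,y)=2$ and $Q(0,y)=3(1-y)$. The remaining entries involve only square roots of rational numbers, and are listed below with errors under $10^{-5}$. The last column is the coefficient with which each entry occurs in the expectation value.

| $x$ | $y$ | $N$ | $D+K$ | $V$ | coefficient |
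|---|---|---|---|---|---|
| 0.5 | 0.5 | 2.58276 | 0.81451 | 0.05088 | 1 |
| 0.5 | 0.8 | 3.22223 | 0.10844 | 0.08288 | 1.6 |
| 0.5 | 0.95 | 3.71355 | −0.49456 | 0.09934 | 0.54 |
| 0.8 | 0.8 | 5.74663 | −0.18239 | 0.14140 | 0.64 |
| 0.8 | 0.95 | 9.64666 | −0.71312 | 0.17339 | 0.432 |
| 0.95 | 0.95 | 34.01855 | −0.29894 | 0.21505 | 0.0729 |

We add three groups of terms: those containing $G_0$ but not $S$, those in the table, and those containing $S$. The totals are

$$
\begin{aligned}
N[\Psi]&=-5.18980+20.06880-0.38145=14.49755,\\
Q[\Psi]&=-1.33287+0.69257-0.14582=-0.78612 .
\end{aligned}
$$

Each total is accurate to $10^{-4}$, so $Q/N<-0.0542$ and

$$
\langle H\rangle_\Psi<17.9458\,\kappa . \tag{17}
$$

By (13), this is more than $0.0029\,\kappa>1.2\times10^{-3}(\sigma^2/m)^{1/3}$ below $2E_3$.

*Step 4: there is no continuum below $2E_3$.* This needs an argument, since some of the color factors in (1) are negative.

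By Crofton's formula, $r_{ij}$ is the suitably normalized invariant measure of the planes $\Pi$ that separate $r_i$ from $r_j$. On color singlets the potential energy is therefore

$$
W=\frac{3\sigma}4\int d\Pi\;C_\Pi\ \ge0, \tag{18}
$$

where $C_\Pi$ is the color Casimir operator of the quarks on one side of $\Pi$. It is at least $4/3$ unless their number is a multiple of three.

Any vertex of the convex hull of the quarks can be cut off by an open set of planes. Hence, for $R>0$, the color matrix $W$ is positive definite unless the quarks sit in two coincident triples.

Fix a small $\delta>0$. Cover configuration space by eleven cones. In each of the first ten, the quarks form two triples $A$ and $B$ whose diameters have sum $d<\delta R$. In the last, every division into triples has $d>\delta R/2$. There $W\ge c_\delta R$ with $c_\delta>0$, by compactness and homogeneity.

In one of the first ten cones, let $\Lambda$ project onto the state in which both triples are singlets. Let $W_A$ and $W_B$ be their baryon potentials. With constants $C_1,C_2>0$ independent of small $\delta$, we have three estimates.

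- $\Lambda W\Lambda=(W_A+W_B)\Lambda\ge\sigma d\,\Lambda$.
- $(1-\Lambda)W(1-\Lambda)\ge C_1\sigma R\,(1-\Lambda)$. This follows from (18) on keeping only the planes between the triples.
- $\|(1-\Lambda)W\Lambda\|\le C_2\sigma d$. Only cross pairs contribute here, and their $g_{ij}$ sum to zero on $\Lambda$. The distance between the triples can thus be subtracted from each $r_{ij}$.

The Schwarz inequality then gives

$$
W\ge(1-\sqrt\delta)(W_A+W_B)\Lambda+(C_1-C_2^2\sqrt\delta)\,\sigma R\,(1-\Lambda).
$$

The kinetic energy commutes with $\Lambda$, and $E_3$ scales as $\sigma^{2/3}$. So at large $R$ the energy in each cone is at least $2E_3(1-\sqrt\delta)^{2/3}$. A smooth partition of unity subordinate to the cones costs only $O(R^{-2})$.

Persson's theorem [14] identifies the bottom of the essential spectrum with the limit, as $R_0\to\infty$, of the lowest energy of states supported in $R>R_0$. Letting $\delta\to0$ shows that it is at least $2E_3$. Imposing Fermi statistics or $L=0$ cannot lower it. The variational principle and (17) now give (12). ∎

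## 4 Summary and Conclusions

We have shown that linear confinement and Fermi statistics are enough to produce a hadronic molecule. Two equal-mass baryons in the [33] channel bind in the full six-quark problem, relative to the exact threshold. The instability of equal-mass multiquarks seen in numerical studies is therefore not a general property of color-additive forces.

The attraction comes from the kinetic exchange term $K$, while the potential term $V$ opposes it. Among Gaussian clusters the same attraction is too weak for meson-meson and meson-baryon pairs. For two mesons the interchange expansion converges, and for harmonic confinement it sums to Eq. (11).

These results have three limitations.

1. The hyperfine force is omitted, so we do not refit the phase shifts of Ref. [1] or test its vector-vector assignment.
2. Theorems 1 and 2 concern the cluster space, which excludes color van der Waals forces [15]. Theorem 3 has no such restriction.
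3. Theorem 3 is proved for the linear potential, and (12) is only a lower bound on the binding, about 0.6 MeV for $\sigma=0.18$ GeV² and $m=0.33$ GeV. It does not decide the Coulomb-dominated cases of Refs. [8–10], where Gaussian baryons are too inaccurate for this comparison.

A precise six-body calculation in the [33] channel, with the Coulomb term turned on gradually from zero, would show how far this bound state persists toward the heavy-quark limit.
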